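\documentclass[aps,prl,twocolumn,floatfix]{revtex4}
\usepackage{amsmath}
\def\tr{\mathrm{tr}\,}
\def\Re{\mathrm{Re}\,}
\def\Im{\mathrm{Im}\,}

\begin{document}

\title{REMOVING PENGUINS FROM $\sin2\beta$ BEYOND THE SU(3) LIMIT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Existing data-driven determinations of the penguin shift
$\Delta\mathcal{S}$ in $B_d\to J/\psi K^0$ are spoiled at first order by
SU(3) breaking, and most of them also neglect emission-annihilation. We
derive a sum rule among the time-dependent CP asymmetries of
$B_{d,s}\to J/\psi K_S$, $B_{d,s}\to J/\psi\eta^{(\prime)}$ and
$B_d\to J/\psi\pi^0$ in which the penguins cancel together with all their
first-order SU(3)-breaking and flavour-singlet corrections.
Emission-annihilation need not be small. The sum rule gives the difference
of the $B_d$ and $B_s$ mixing phases, and hence $\beta$ in the Standard
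Model, with a hadronic error of second order. Power counting puts this
error below $10^{-3}$ in $\sin2\beta$. We show that flavour symmetry cannot
reach this order for the $B_d$ phase alone. Four of the seven modes still
lack a CP measurement. In the SU(3) limit, present data give
$\Delta\mathcal{S}=0.001\pm0.006$ with no assumption on annihilation.
\end{abstract}

\maketitle

The phase $\phi_d$ of $B_d$--$\bar B_d$ mixing, equal to $2\beta$ in the
Standard Model (SM), is the reference against which many searches for new
sources of CP violation are made. It is read from the coefficient
$\mathcal{S}$ of the time-dependent asymmetry in
$B_d\to J/\psi K_S$~\cite{sanda}. A doubly Cabibbo-suppressed amplitude
shifts this coefficient by $\Delta\mathcal{S}=\mathcal{S}-\sin\phi_d$.
Single experiments now measure $\mathcal{S}$ to about
$0.015$~\cite{lhcbS,cms}, so further progress requires control of the
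shift.

Ciuchini, Pierini and Silvestrini~\cite{cps} bounded it with
$B_d\to J/\psi\pi^0$ data and found $\Delta\mathcal{S}=0.000\pm0.017$
(later $\pm0.012$). They relied on SU(3) for the size of the penguin and
dropped the emission-annihilation amplitude. The second approximation is
avoided by Fleischer's earlier U-spin method, based on
$B_s\to J/\psi K_S$~\cite{fleischer}. It is also avoided by the relation of
Ligeti and Robinson~\cite{lr}, at the price of sensitivity to isospin
breaking in the dominant amplitude. The first approximation has remained.
Jung~\cite{jung} included SU(3) breaking in the dominant amplitude but not
in the penguin. The most recent global fit~\cite{dfm}, which builds on
ref.~\cite{faller}, assumes SU(3) and no annihilation, and an error of
$0.3^\circ$ on $\phi_d$ is assigned to the breaking~\cite{dfmproc}. A
different approach, based on an operator product expansion and $1/N_c$
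estimates of matrix elements, bounds the phase shift by
$0.68^\circ$~\cite{fnw}. In this paper we remove both approximations of
ref.~\cite{cps}, and push the hadronic error to second order in flavour
breaking.

Consider a decay $f$ of a $B_a$ meson ($a=d,s$) into $J/\psi$ and a neutral
pseudoscalar, mediated by $\bar b\to\bar r$ ($r=d,s$). CKM unitarity gives
\begin{equation}
A_f=V_{cb}^*V_{cr}T_f+V_{ub}^*V_{ur}U_f\ \propto\ 1+k_fz_fe^{i\gamma}.
\label{eq:amp}
\end{equation}
Here $z_f=R\,U_f/T_f$ and $R=|V_{ub}V_{ud}/V_{cb}V_{cd}|$. The CKM factor
is $k_f=-1$ for $r=d$, and
$k_f=\epsilon\equiv|V_{us}V_{cd}/V_{ud}V_{cs}|=0.053$ for $r=s$. For
$J/\psi K^0$, $T$ and $U$ are the combinations $E_2-P_2$ and
$P_2^\mathrm{GIM}-P_2$ of refs.~\cite{cps,bs}.

For a final state of CP parity $\eta_f$, we define a complex phase $\Phi_f$
by $(q/p)\bar A_f/A_f=\eta_fe^{-i\Phi_f}$. It is fixed by the two measured
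coefficients,
\begin{equation}
\mathcal{C}_f=-\tanh\Im\Phi_f,\quad
\mathcal{S}_f=-\eta_f\sqrt{1-\mathcal{C}_f^2}\,\sin\Re\Phi_f,
\label{eq:obs}
\end{equation}
where we take the branch connected to $z_f=0$. Eq.~(\ref{eq:amp}) gives
$\Phi_f=\phi_a+F(k_fz_f)$, with
\begin{equation}
F(x)=-i\ln\frac{1+xe^{i\gamma}}{1+xe^{-i\gamma}}=2x\sin\gamma+O(x^2).
\label{eq:F}
\end{equation}
Solving for $x$, we have exactly
\begin{equation}
k_fz_f=G_f\equiv\frac{\sin\frac12(\Phi_f-\phi_a)}
{\sin[\gamma-\frac12(\Phi_f-\phi_a)]}.
\label{eq:G}
\end{equation}
We do not display the per-mille corrections from CP violation in kaon and
$B$ mixing, from $\Delta\Gamma_d$, and from the phase of
$V_{us}V_{cd}/V_{ud}V_{cs}$. They are unrelated to the penguin matrix
elements and can be added separately~\cite{gkl}.

The argument has three steps:
i)~We write the most general amplitudes at first order in flavour breaking.
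ii)~We show that the seven ratios $z_f$ obey exactly one linear relation.
iii)~We turn this relation into an equation for the mixing phases.

We make two assumptions. The decay amplitudes are those of the SM, while
$\phi_d$ and $\phi_s$ are arbitrary. The hadronic matrix elements can be
expanded around the nonet limit, in the strange quark mass and in the
$1/N_c$-suppressed couplings of a meson through gluons alone. We count both
as first order in a parameter $\xi$, as is standard for the
$\eta$--$\eta'$ system~\cite{largeN}. We write $z$ for the generic size of
the $z_f$. Isospin breaking is discussed below.

For the first step, let $P$ be the $3\times3$ flavour wave function of the
light meson. Then $P_{sd}=1$ for $K^0$, $P_{ds}=1$ for $\bar K^0$, and
$P=\mathrm{diag}(1,-1,0)/\sqrt2$ for $\pi^0$. For $h=\eta,\eta'$ we have
$P\propto\mathrm{diag}(1,1,\tau_h)$, with
\begin{equation}
\tau_\eta=-\sqrt2\tan\vartheta,\qquad \tau_{\eta'}=\sqrt2\cot\vartheta,
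\label{eq:tau}
\end{equation}
where $\vartheta$ is the mixing angle in the quark-flavour basis. The
strange mass enters through $M=\mathrm{diag}(0,0,1)$. The $u\bar u$ pair in
the operators contributing to $U$ enters through
$\Pi=\mathrm{diag}(1,0,0)$.

An amplitude is linear in $P$. Each flavour invariant is a chain of
matrices running from the index $r$ to the index $a$, multiplied by traces.
Since $r,a\neq u$ and $\Pi M=0$, the matrix $\Pi$ cannot lie on the chain.
It can only give $\tr\Pi=1$ or $\tr\Pi P=P_{uu}$. A trace containing $P$
but not $\Pi$ is a gluonic coupling and costs one power of $\xi$, as does
each $M$. At zeroth order the invariants are therefore $P_{ra}$ and
$\delta_{ra}P_{uu}$. At first order they are $(MP)_{ra}$, $(PM)_{ra}$,
$M_{ra}P_{uu}$ and $\delta_{ra}\tr P$. Hence, up to terms of relative order
$\xi^2$,
\begin{align}
T/T_0={}&(1+t_1M_{rr}+t_2M_{aa})P_{ra}+\sigma\,\delta_{ra}\tr P,
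\nonumber\\
RU/T_0={}&(p+u_1M_{rr}+u_2M_{aa})P_{ra}\nonumber\\
&+\delta_{ra}\left[(e+e_1M_{aa})P_{uu}+u_3\tr P\right].
\label{eq:exp}
\end{align}
All coefficients are complex and unknown. The penguin $p$ and the
emission-annihilation $e$ are both $O(z)$. The coefficients $t_{1,2}$ and
$\sigma$ are $O(\xi)$, while $u_{1,2,3}$ and $e_1$ are $O(\xi z)$.

Eq.~(\ref{eq:exp}) includes the other first-order effects in the
$\eta$--$\eta'$ system. Wave-function renormalization, which is the origin
of the two-angle mixing scheme, replaces $P$ by
$P+c_1\{M,P\}+c_2\mathbf{1}\,\tr P$. The dependence of an amplitude on the
meson mass does the same, because $m^2P$ is the mass operator acting on
$P$. Both only redefine the coefficients. A gluonic or $c\bar c$ admixture
couples through $\tr P$ and contributes to $\sigma$ and $u_3$.

For the second step we take ratios in eq.~(\ref{eq:exp}). We label each
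mode by its light meson, with a prefix $s$ for $B_s$ decays, and define
\begin{equation}
p_{1,2}=u_{1,2}-p\,t_{1,2},\qquad v=u_3-\sigma(p+e).
\end{equation}
Dropping $O(\xi^2z)$, we find $z_K=p+p_1$, $z_{sK}=p+p_2$, $z_\pi=p-e$, and
\begin{equation}
z_h=\frac{p+e+(2+\tau_h)u_3}{1+(2+\tau_h)\sigma}=p+e+(2+\tau_h)v.
\label{eq:zh}
\end{equation}
For $B_s\to J/\psi h$, with $x_h=1/\tau_h$,
\begin{align}
z_{sh}={}&\frac{p+u_1+u_2+(e+e_1)x_h+u_3(1+2x_h)}
{1+t_1+t_2+\sigma(1+2x_h)}\nonumber\\
={}&p+p_1+p_2+(u_3-\sigma p)(1+2x_h)\nonumber\\
&+[e+e_1-e(t_1+t_2+\sigma)]x_h-2\sigma e\,x_h^2.
\label{eq:zsh}
\end{align}
The last term seems to bring in a new unknown, $\sigma e$. This would be an
obstacle, since the phase of $\sigma$ does not enter the rates at first
order. However, the orthogonality of $\eta$ and $\eta'$ means that
$x_\eta x_{\eta'}=-1/2$, and therefore
\begin{equation}
x_h^2=\tfrac12+(x_\eta+x_{\eta'})\,x_h
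\end{equation}
for both mesons. The constant part of the last term is then $-\sigma e$,
which completes $u_3-\sigma p$ to the same $v$ that appears in
eq.~(\ref{eq:zh}). Collecting all terms proportional to $x_h$ into one
coefficient $\tilde e=e+e_1+\dots$, which does not depend on $h$, we obtain
\begin{equation}
z_{sh}=p+p_1+p_2+v+\tilde e/\tau_h.
\end{equation}
These results are collected in Tab.~\ref{tab:z}.

\begin{table}[tb]
\caption{The seven modes, their ratios $z_f$ through first order, and the
weight of $\Phi_f$ in eq.~(\ref{eq:main}) for $\vartheta=41.6^\circ$.}
\label{tab:z}
\begin{ruledtabular}
\begin{tabular}{lclr}
Mode & $k_f$ & $z_f$ & Weight\\ \hline
$B_d\to J/\psi K_S$ & $\epsilon$ & $p+p_1$ & $0.950$\\
$B_d\to J/\psi\pi^0$ & $-1$ & $p-e$ & $0.025$\\
$B_d\to J/\psi\eta$ & $-1$ & $p+e+(2+\tau_\eta)v$ & $0.049$\\
$B_d\to J/\psi\eta'$ & $-1$ & $p+e+(2+\tau_{\eta'})v$ & $-0.024$\\
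$B_s\to J/\psi K_S$ & $-1$ & $p+p_2$ & $-0.050$\\
$B_s\to J/\psi\eta$ & $\epsilon$ & $p+p_1+p_2+v+\tilde e/\tau_\eta$
 & $-0.419$\\
$B_s\to J/\psi\eta'$ & $\epsilon$ & $p+p_1+p_2+v+\tilde e/\tau_{\eta'}$
 & $-0.531$\\
\end{tabular}
\end{ruledtabular}
\end{table}

For any quantity $X_f$, define the averages
\begin{align}
\bar X_s&=\sin^2\!\vartheta\,X_{s\eta}+\cos^2\!\vartheta\,X_{s\eta'},
\nonumber\\
\bar X_d&=\tfrac12\left[X_\pi+(1+\kappa)X_\eta-\kappa X_{\eta'}\right],
\label{eq:avg}\\
\kappa&=\frac{4+\tau_\eta}{\tau_{\eta'}-\tau_\eta}
=\sqrt2\sin2\vartheta-\sin^2\!\vartheta.\nonumber
\end{align}
The weights in each average add up to one. Since
$\sin^2\!\vartheta/\tau_\eta+\cos^2\!\vartheta/\tau_{\eta'}=0$, we have
$\bar z_s=p+p_1+p_2+v$. Since
$(1+\kappa)(2+\tau_\eta)-\kappa(2+\tau_{\eta'})=-2$, we have
$\bar z_d=p-v$. Therefore
\begin{equation}
\Sigma\equiv z_K+z_{sK}-\bar z_s-\bar z_d=O(\xi^2z).
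\label{eq:sum}
\end{equation}

This is the only linear relation among the seven ratios at this order. The
six parameters $p,e,p_1,p_2,v,\tilde e$ are independent, and each can be
recovered from Tab.~\ref{tab:z}: $z_\eta-z_{\eta'}$ gives $v$, then $z_\pi$
and $z_\eta$ give $p$ and $e$, the kaon modes give $p_{1,2}$, and
$z_{s\eta}-z_{s\eta'}$ gives $\tilde e$. The linear map from the parameters
to the $z_f$ thus has rank six. No weight in eq.~(\ref{eq:sum}) vanishes,
so no mode can be left out.

As a check, take exact SU(3) with singlet couplings of arbitrary size. Then
$\tau_\eta=-2$, $\tau_{\eta'}=1$ and $\sin^2\!\vartheta=\kappa=2/3$. The
unexpanded ratios are $z_\eta=p+e$, $z_{s\eta}=p-e/2$ and
$z_{s\eta'}=z_{\eta'}$, and $\Sigma$ vanishes identically.

If one ignores annihilation and singlet couplings, eq.~(\ref{eq:sum}) says
that the effects of a strange produced quark and of a strange spectator
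add. The absence of first-order corrections to relations symmetric under
$d\leftrightarrow s$ is known, and has been used for charm decay
rates~\cite{ggps}. The $J/\psi\eta^{(\prime)}$ modes were proposed for
measuring $\phi_s$, with $B_d$ decays as controls in the symmetry limit, in
ref.~\cite{fkr}. To our knowledge eq.~(\ref{eq:sum}), which holds for the
physical $\eta$ and $\eta'$ with unsuppressed $e$, and its application
below are new.

For the third step we insert eq.~(\ref{eq:G}) into eq.~(\ref{eq:sum}):
\begin{equation}
G_K-\bar G_s+\epsilon\,(\bar G_d-G_{sK})=\epsilon\Sigma=O(\epsilon\xi^2z).
\label{eq:exact}
\end{equation}
The left-hand side contains only CP asymmetries, $\gamma$, $\epsilon$,
$\vartheta$ and the mixing phases. It involves no expansion in the size of
the penguins. Its content is easiest to see after linearizing
eq.~(\ref{eq:F}), when $\gamma$ drops out:
\begin{equation}
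\phi_d-\phi_s=\frac{\Phi_K-\bar\Phi_s+\epsilon\,(\bar\Phi_d-\Phi_{sK})}
{1+\epsilon}-\frac{2\epsilon\sin\gamma}{1+\epsilon}\,\Sigma.
\label{eq:main}
\end{equation}
Eqs.~(\ref{eq:exact}) and (\ref{eq:main}) are our main result. The
nonlinear terms left out of eq.~(\ref{eq:main}) are
$O(\epsilon e^2,\epsilon\xi z^2)$, because at $\xi=0$ the $b\to d$ modes
contribute $\frac12F(e-p)+\frac12F(-e-p)-F(-p)=O(e^2)$. These terms are
absent if eq.~(\ref{eq:exact}) is used.

The real part of the sum rule measures $\phi_d-\phi_s$ for any new physics
in mixing. The imaginary part is a relation among direct CP asymmetries,
which measures $\Im\Sigma$ and so tests the expansion. In the SM,
$\phi_d=2\beta$ and $\phi_s=-2\beta_s$, where unitarity requires
\begin{equation}
\tan\beta_s=\frac{\epsilon R\sin\gamma}{1+\epsilon R\cos\gamma},\qquad
R=\frac{\sin\beta}{\sin(\beta+\gamma)}.
\end{equation}
The sum rule then determines $\beta$, and with it $\Delta\mathcal{S}$,
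without input from $|V_{ub}|$. The dependence on $\gamma$ is weak:
$\partial\beta_s/\partial\gamma\simeq\epsilon R^2\simeq0.008$.

The angle $\vartheta$ must itself be free of first-order corrections. It
can be taken from the rates of the same decays~\cite{dlo,lhcbeta}.
Eq.~(\ref{eq:exp}) gives
\begin{align}
|T_{\eta'}/T_\eta|&=\tan\vartheta\,|1+\sigma(\tau_{\eta'}-\tau_\eta)|,
\nonumber\\
|T_{s\eta'}/T_{s\eta}|&=\cot\vartheta\,|1+2\sigma(x_{\eta'}-x_\eta)|.
\end{align}
Since $2(x_{\eta'}-x_\eta)=\tau_{\eta'}-\tau_\eta$, the double ratio is
$\tan^2\vartheta\,[1+O(\xi^2)]$. The penguin contributions to these rates
are small, and can be divided out once the $z_f$ are measured. From this
double ratio LHCb finds $\vartheta=(41.6^{+1.0}_{-1.2})^\circ$
\cite{lhcbeta}, so that $\kappa=0.96$. The resulting error on $\Sigma$ is
$\sqrt2\,|e|\,\delta\vartheta\simeq0.03\,|e|$. The product of the two
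ratios, which LHCb expresses as a gluonic angle of $(28\pm4)^\circ$, gives
$\Re\sigma\simeq-0.04\pm0.01$. This supports treating singlet couplings as
a perturbation.

Isospin breaking arises from $\pi^0$--$\eta$ mixing, QED and electroweak
penguins. It changes $T_f$ and $U_f$ at the percent level, but it cannot
produce a phase shift without $U_f$. It therefore adds only about
$10^{-2}z$ to $\Sigma$. In the relation of ref.~\cite{lr}, by contrast, it
enters $\sin2\beta$ through a rate difference, with no factor of
$\epsilon z$.

One may ask whether some other combination of $B\to J/\psi P$ observables,
including rates and charged modes, gives $\phi_d$ alone to the same
accuracy. It does not, as long as only the order of magnitude of $u_1$ is
known. We use the reparametrization invariance of refs.~\cite{repar}. For
real $\chi$, define in every mode
\begin{align}
T'&=[T\sin(\gamma-\chi)-kRU\sin\chi]/\sin\gamma,\nonumber\\
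kRU'&=[T\sin\chi+kRU\sin(\gamma+\chi)]/\sin\gamma.
\end{align}
Then $T'+kRU'e^{\pm i\gamma}=e^{\pm i\chi}(T+kRUe^{\pm i\gamma})$. All
rates and asymmetries are unchanged if both $\phi_d$ and $\phi_s$ are
lowered by $2\chi$.

Now choose $\chi=\epsilon y\sin\gamma$, with $y=O(\xi z)$. Apart from a
common rescaling, $RU$ changes by $yT$ in the $b\to s$ modes and by
$-\epsilon yT$ in the $b\to d$ modes. The amplitude $T$ changes by a
relative amount $O(\epsilon\xi z^2)$, far below isospin breaking. To the
accuracy of eq.~(\ref{eq:exp}), and of its extension to charged modes, this
is just
\begin{equation}
p\to p-\epsilon y,\qquad u_1\to u_1+(1+\epsilon)y.
\end{equation}
The new amplitudes respect the power counting and fit any data equally
well, with $\phi_d$ shifted by $2\epsilon y\sin\gamma$. A first-order
ambiguity in $\phi_d$ is thus unavoidable unless one adds dynamical input
or a relation involving the mixing phases. The difference $\phi_d-\phi_s$
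is invariant, which is why eq.~(\ref{eq:main}) can do better.

The unavoidable term is $p_1$. All the others can be removed with $B_d$
decays alone, since Tab.~\ref{tab:z} gives
\begin{equation}
z_K=\tfrac12\left[z_\pi+(1+\kappa_0)z_\eta-\kappa_0z_{\eta'}\right]+p_1,
\label{eq:bd}
\end{equation}
with $\kappa_0=(2+\tau_\eta)/(\tau_{\eta'}-\tau_\eta)=0.26$. This relation
can be used at the $\Upsilon(4S)$. Tab.~\ref{tab:cmp} compares the
different methods.

\begin{table}[tb]
\caption{Hadronic term left undetermined by each method. To leading order,
the error on $\sin2\beta$ is its real part times
$2\epsilon\sin\gamma\cos\phi_d=0.068$.}
\label{tab:cmp}
\begin{ruledtabular}
\begin{tabular}{lc}
Method & Remainder\\ \hline
$B_d\to J/\psi\pi^0$ \cite{cps,faller} & $p_1+e$\\
$B_s\to J/\psi K_S$ \cite{fleischer} & $p_1-p_2$\\
Rate relation \cite{lr} & $O(\xi z)$, $O(z^2)$, isospin$/\epsilon$\\
Eq.~(\ref{eq:bd}) & $p_1$\\
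Eq.~(\ref{eq:exact}) & $O(\xi^2z)$\\
\end{tabular}
\end{ruledtabular}
\end{table}

We know of no CP measurement in the four $J/\psi\eta^{(\prime)}$ modes, so
the sum rule cannot yet be evaluated. The other modes allow an update of
$\Delta\mathcal{S}$ in the SU(3) limit. We use the inputs in
Tab.~\ref{tab:in}, with $\gamma=65.6^\circ$~\cite{dfm},
$\phi_d=45.4^\circ$ and $\phi_s=-0.037$. The errors on these three angles
are negligible here.

\begin{table}[tb]
\caption{Measured asymmetries and their weighted means, with correlations
neglected. The $B_s$ values are from CMS~\cite{cms} and
LHCb~\cite{lhcbBs}. The $\pi^0$ values are the BaBar--Belle average quoted
in ref.~\cite{dfm} and the Belle~II result~\cite{belle2}.}
\label{tab:in}
\begin{ruledtabular}
\begin{tabular}{lccc}
 & \multicolumn{2}{c}{Measurements} & Mean\\ \hline
$\mathcal{S}_{sK}$ & $-0.06\pm0.19$ & $-0.08\pm0.41$ & $-0.064\pm0.173$\\
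$\mathcal{C}_{sK}$ & $-0.16\pm0.21$ & $-0.28\pm0.42$ & $-0.184\pm0.188$\\
$\mathcal{S}_{\pi}$ & $-0.86\pm0.14$ & $-0.88\pm0.17$ & $-0.868\pm0.109$\\
\end{tabular}
\end{ruledtabular}
\end{table}

Eq.~(\ref{eq:obs}) gives
$\Phi_{sK}-\phi_s=(-0.03\pm0.18)+i\,(0.19\pm0.19)$. Eq.~(\ref{eq:G}) with
linear error propagation then gives $\Re z_{sK}=0.019\pm0.095$. Setting
$z_K=z_{sK}$, we obtain
\begin{equation}
\Delta\mathcal{S}=0.001\pm0.006,
\label{eq:num}
\end{equation}
for any size of the annihilation amplitudes.

If annihilation is also neglected, as in ref.~\cite{dfm}, all modes share
one value $z_f=p$. The percent-level CP asymmetry in
$B^+\to J/\psi\pi^+$~\cite{lhcbpi} then makes $p$ nearly real. Comparing
$\mathcal{S}_{sK}=\sin[\phi_s+F(-p)]$ and
$\mathcal{S}_\pi=-\sin[\phi_d+F(-p)]$ with Tab.~\ref{tab:in} gives
$\chi^2=2.1$, $1.2$ and $2.1$ at $p=0$, $-0.06$ and $-0.13$. Hence
$p=-0.06\pm0.07$ and $\Delta\mathcal{S}=-0.004\pm0.005$. The previous fit
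had $|p|=0.14^{+0.14}_{-0.09}$, with a phase of
$167^\circ$~\cite{dfmproc}. The gain in both numbers comes from the new CMS
measurement, not from the sum rule, and neither includes an SU(3) error.

We can estimate that error by taking $z\simeq0.15$, about the size the data
allow, and $\xi\simeq0.2$--$0.3$. The first-order remainders in
Tab.~\ref{tab:cmp} then amount to $(2$--$3)\times10^{-3}$ in $\sin2\beta$,
similar to the $0.3^\circ$ of ref.~\cite{dfmproc}. More data on the usual
control modes will not remove them. The remainder of eq.~(\ref{eq:exact})
amounts to $(4$--$8)\times10^{-4}$. The cancellation of the first-order
terms follows from the two assumptions above, but these figures are
power-counting estimates and not bounds.

The sum rule thus replaces the leading theoretical error on $\sin2\beta$ by
experimental errors. The measurements it needs are demanding. By
Tab.~\ref{tab:z}, the $b\to d$ phases must be known to a few times
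$10^{-2}$, and the $B_s\to J/\psi\eta^{(\prime)}$ phases to a few times
$10^{-3}$, which may require a high-luminosity $Z$ factory. Well before
that, CP measurements in $B_d\to J/\psi\eta^{(\prime)}$ would allow
eq.~(\ref{eq:bd}) to eliminate emission-annihilation from the
$J/\psi\pi^0$ method.

\end{document}
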